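# An elementary proof of the optimal local central limit theorem on Wiener chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebina, Nourdin and Peccati proved that, along a central limit theorem in a fixed Wiener chaos, the densities converge in every Sobolev norm at the exact rate $\max(|\kappa_3|,\kappa_4)$. We give a short proof from textbook facts about Hermite polynomials. It combines an exact formula for the characteristic function with a decay estimate, obtained from the Cauchy–Schwarz and Jensen inequalities. Earlier proofs quote the superconvergence theorem and contraction estimates for iterated Gamma operators. We use neither.

## 1. Introduction

Let $\mathcal W_m$, $m\ge2$, be the $m$th Wiener chaos of an isonormal Gaussian process. Let $D$ be the Malliavin derivative and $\varphi$ the standard normal density. For $F\in\mathcal W_m$ with $\mathbb EF^2=1$, write $\rho_F$ for its density and put
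$$\kappa_3=\mathbb EF^3,\qquad \kappa_4=\mathbb EF^4-3,\qquad \mathbf M(F)=\max(|\kappa_3|,\kappa_4).$$
The following statement contains the three main theorems of Ebina, Nourdin and Peccati [ENP].

**Theorem 1.** *Let $F_n\in\mathcal W_m$ have variance $1$ and converge in law to $\mathcal N(0,1)$. Let $j\ge0$ be an integer.*

*(a) There are $c,C>0$, depending only on $m$ and $j$, such that for all large $n$ we have $\rho_{F_n}\in C_b^j(\mathbb R)$ and*
$$c\,\mathbf M(F_n)\le\|\rho_{F_n}^{(j)}-\varphi^{(j)}\|_{L^r(\mathbb R)}\le C\,\mathbf M(F_n)\qquad\text{for all } r\in[1,\infty].$$

*(b) Let $\varepsilon_n>0$ and $U_n=(1-\|DF_n\|^2/m)/\varepsilon_n$. Suppose that $(F_n,U_n)$ converges in law to a centered Gaussian pair whose two components have covariance $\zeta$. Then*
$$\Big\|\frac{\rho_{F_n}^{(j)}-\varphi^{(j)}}{\varepsilon_n}-\frac\zeta3\varphi^{(j+3)}\Big\|_{L^r(\mathbb R)}\longrightarrow0\qquad\text{for all } r\in[1,\infty].$$

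Summing over $j\le k$ gives the statements in $C_b^k(\mathbb R)$ and $W^{k,r}(\mathbb R)$. In [ENP], $\|DF\|^2/m$ is written $\langle DF,-DL^{-1}F\rangle$.

### Previous work

The rate $\mathbf M$ was found by Biermé, Bonami, Nourdin and Peccati [BBNP] for smooth test functions, and by Nourdin and Peccati [NP15] in total variation. Hu, Lu and Nualart [HLN] obtained the rate $\sqrt{\kappa_4}$ for densities and their derivatives, assuming bounds on negative moments of $\|DF_n\|$. The superconvergence theorem of Herry, Malicet and Poly [HMP] shows that these bounds always hold for large $n$. Mansanarez, Poly and Swan [MPS] obtained Edgeworth expansions of all orders in total variation.

I know of two proofs of the optimal Sobolev rate. The original one [ENP] solves Stein's equation in the space of tempered distributions and composes distributions with Wiener functionals. Chen, Chen and Liu [CCL] replace this machinery by Gaussian interpolation and classical Malliavin density estimates. They also treat random vectors, which we do not consider here. Both proofs quote [HMP] and rely on contraction estimates for iterated Gamma operators, which originate in [BBNP]. For the lower bound, both expand to one further order and use a remainder estimate of size $\kappa_4^{5/4}$.

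### What is new

The contribution is a short proof of Theorem 1 that assumes none of these results. We deduce it from a single estimate.

**Theorem 2.** *For all integers $m\ge2$ and $N\ge0$ there are $\delta,C>0$ with the following property. If $F\in\mathcal W_m$, $\mathbb EF^2=1$ and $\kappa_4<\delta$, then $F$ has a density $\rho_F\in C_b^N(\mathbb R)$, and*
$$\Big|\rho_F^{(j)}(x)-\varphi^{(j)}(x)+\frac{\kappa_3}6\varphi^{(j+3)}(x)\Big|\le\frac{C\kappa_4}{(1+|x|)^N}\qquad(x\in\mathbb R,\ 0\le j\le N).$$

An unweighted version is in [ENP, Section 7]. The weight appears to be new. It lets us derive the lower bound in Theorem 1 from the upper bound, with no further expansion.

Section 3 proves the Fourier decay that we need in place of [HMP], and reproves their negative moment theorem as a by-product. Section 4 proves an exact formula that takes the place of Stein's equation and the contraction estimates. Section 5 concludes by Fourier inversion. Borrowed ideas are credited where they occur.

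## 2. Preliminaries

Until Section 5 we work with polynomials on $\mathbb R^\nu$ under the standard Gaussian measure. **No constant depends on $\nu$.** Let $\mathcal H_k$ be the span of the Hermite polynomials of total degree $k$, let $J_k$ be the orthogonal projection onto it, and let $L=\Delta-x\cdot\nabla$. We use only the following standard facts (see [NP12, Chapters 1–2]).

**(F1) Hermite decomposition.** The polynomials of degree at most $\ell$ form the orthogonal sum $\mathcal H_0\oplus\dots\oplus\mathcal H_\ell$. We have $L=-k$ on $\mathcal H_k$, and each directional derivative $\partial_y$ maps $\mathcal H_k$ into $\mathcal H_{k-1}$. For smooth $f,g$ whose derivatives have polynomial growth,
$$\mathbb E[fLg]=-\mathbb E[\nabla f\cdot\nabla g]=\mathbb E[gLf].$$

**(F2) Mehler's formula.** If $X,X_0$ are jointly Gaussian standard vectors with cross-covariance $bI$, then $\mathbb E[Q(X_0)\mid X]=b^kQ(X)$ for $Q\in\mathcal H_k$.

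**(F3) Hypercontractivity.** On the sum of the chaoses of order at most $\ell$, each $L^p$ norm with $1\le p<\infty$ is equivalent to the $L^2$ norm. The constants depend only on $p$ and $\ell$.

**(F4) Approximation.** Every $F\in\mathcal W_m$ is an $L^2$ limit of elements of $\mathcal H_m$ in finitely many independent Gaussian coordinates. On these, $D$ is the gradient. Moreover $\mathbb E\|DF\|^2=m\,\mathbb EF^2$ on $\mathcal W_m$.

Put $H(x)=x^4-6x^2+3$. We measure closeness to $\mathcal N(0,1)$ by $\mathbb EH(F)$, which avoids having to normalize variances. Note that
$$\mathbb EH(W)=3(\sigma^2-1)^2\qquad\text{if } W\sim\mathcal N(0,\sigma^2).\tag{1}$$
The next lemma is the usual fourth moment inequality. The proof is that of [L, ACP].

**Lemma 3.** *Let $F\in\mathcal H_m$, $m\ge1$, and $G=|\nabla F|^2/m-1$. Then*
$$0\le3\,\mathbb EG^2\le\mathbb EH(F).\tag{2}$$
*If $\mathbb EF^2=1$, then*
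$$\mathbb EG=0,\qquad\kappa_3=2\,\mathbb E[FG],\qquad\kappa_4=3\,\mathbb E[F^2G]=\mathbb EH(F).\tag{3}$$

*Proof.* Let $\Gamma=G+1$. By (F1),
$$\mathbb EF^{p+1}=-\tfrac1m\mathbb E[F^pLF]=p\,\mathbb E[F^{p-1}\Gamma]\qquad(p=1,2,3).$$
This gives (3). Since $L(F^2)=2m(\Gamma-F^2)$, we have $J_k\Gamma=(1-\frac k{2m})J_k(F^2)$ for $0\le k\le2m$. These factors lie in $[0,1]$, so $\mathbb E\Gamma^2\le\mathbb E[F^2\Gamma]=\frac13\mathbb EF^4$. Together with $\mathbb E\Gamma=\mathbb EF^2$, this gives (2). ∎

## 3. Decay of the characteristic function

We first treat multilinear forms. The ideas of differentiating in a Gaussian direction, compressing by a Gaussian matrix and inducting on the degree come from [HMP], where they enter a spectral analysis of the Malliavin Hessian. For multilinear forms, Jensen's inequality is enough to close the induction.

Let $Y_1,Y_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^\nu$.

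**Lemma 4.** *Fix an integer $K\ge1$. For each $m\ge1$ there are $\delta_m,C_m>0$, depending only on $m$ and $K$, such that every real $m$-linear form $P=P(Y_1,\dots,Y_m)$ with $\mathbb EH(P)\le\delta_m$ satisfies*
$$|\mathbb Ee^{itP}|\le C_m|t|^{-K}\qquad(t\ne0).$$

*Proof.* For $m=1$ take $\delta_1=3/4$. Then $P$ is Gaussian, with variance at least $1/2$ by (1), and the claim follows.

Let $m\ge2$ and write $P=Y_1\cdot V$ with $V=V(Y_2,\dots,Y_m)\in\mathbb R^\nu$. Integrating out $Y_1$ gives
$$\mathbb Ee^{itP}=\mathbb Ee^{-t^2|V|^2/2}.$$
Put $d=K+1$, and let $S$ be the unit sphere of $\mathbb R^d$ with its uniform probability measure. For a $d\times\nu$ matrix $z$ and $\theta\in\mathbb R^d$, the variable $\theta\cdot zV$ is an $(m-1)$-linear form. Set
$$q_z(\theta)=\mathbb EH(\theta\cdot zV),$$
and call $z$ *good* if $\max_Sq_z\le\delta_{m-1}$.

*A Gaussian matrix is good with probability at least $1/2$.* An $(m-1)$-linear form belongs to the chaos of order $m-1$, so $q_z\ge0$ by (2). Also, $q_z$ is a polynomial of degree at most $4$ in $\theta$. Norms on a finite-dimensional space are equivalent, so
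$$\max_Sq_z\le c_d\int_Sq_z,$$
with $c_d$ depending only on $d$. Let $Z$ be a $d\times\nu$ matrix of independent standard Gaussians, independent of $V$. For $\theta\in S$, the vector $Z^{\mathsf T}\theta$ has the law of $Y_1$, so $\mathbb Eq_Z(\theta)=\mathbb EH(P)$. Hence $\mathbb E\max_Sq_Z\le c_d\delta_m$. Choose $\delta_m=\delta_{m-1}/(2c_d)$ and apply Markov's inequality.

*Averaging over good matrices.* Let $\mu$ be the law of $Z$ conditioned to be good. For every $v\in\mathbb R^\nu$,
$$\int|zv|^2\,d\mu(z)\le2\,\mathbb E|Zv|^2=2d|v|^2.$$
With $s=t/\sqrt{2d}$, Jensen's inequality therefore gives
$$e^{-t^2|v|^2/2}\le\int e^{-s^2|zv|^2/2}\,d\mu(z).\tag{4}$$
Let $\xi$ be a standard Gaussian vector in $\mathbb R^d$, independent of $V$. For good $z$ and fixed $\xi\neq0$, the induction hypothesis applies to the form $(\xi/|\xi|)\cdot zV$ at frequency $s|\xi|$. Thus
$$\mathbb Ee^{-s^2|zV|^2/2}=\mathbb E_\xi\mathbb E_V\,e^{is\,\xi\cdot zV}\le C_{m-1}|s|^{-K}\,\mathbb E|\xi|^{-K}.$$
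The last expectation is finite because $d>K$. Put $v=V$ in (4) and take expectations. ∎

We pass from multilinear forms to general chaos elements by Weyl differencing. See [GPU] for this classical method in the setting of characteristic functions.

**Proposition 5.** *For all integers $m,K\ge1$ there is $\delta>0$ with the following property. If $F\in\mathcal H_m$ and $\mathbb EH(F)\le\delta$, then for every polynomial $Q$ of degree at most $\ell$,*
$$|\mathbb E[Qe^{itF}]|\le C_{m,K,\ell}\,\|Q\|_2\,(1+|t|)^{-K}\qquad(t\in\mathbb R).$$

*Proof.* Since $\deg F\le m$, the expression
$$P(y_1,\dots,y_m)=\partial_{y_1}\cdots\partial_{y_m}F/\sqrt{m!}$$
does not depend on the point at which the derivatives are taken. It is an $m$-linear form. Write $P$ also for $P(Y_1,\dots,Y_m)$.

*Step 1: Lemma 4 applies to $P$.* Let $f\in\mathcal H_k$, $k\ge1$, and let $X,Y$ be independent standard Gaussian vectors. Given $X$, the variable $\partial_Yf(X)$ is centered Gaussian with variance $|\nabla f(X)|^2$. By (1) and (2),
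$$\mathbb EH\big(\partial_Yf(X)/\sqrt k\big)=3\,\mathbb E\big(|\nabla f|^2/k-1\big)^2\le\mathbb EH(f).\tag{5}$$
For fixed $Y$ we have $\partial_Yf/\sqrt k\in\mathcal H_{k-1}$. So we can apply (5) for $k=m,m-1,\dots,1$, each time conditionally on the directions already chosen. This gives $\mathbb EH(P)\le\mathbb EH(F)$. Let $\delta$ be the threshold in Lemma 4 for the exponent $2^mK$.

*Step 2: differencing.* Let $U,U',W$ be independent, with $U'$ a copy of $U$. For any real measurable function $h$, Cauchy–Schwarz gives
$$|\mathbb Ee^{ih(U,W)}|^2\le\mathbb E_W|\mathbb E_Ue^{ih(U,W)}|^2=\mathbb Ee^{i(h(U,W)-h(U',W))}.\tag{6}$$
Let $b=(m+1)^{-1/2}$, and let $X_0,\dots,X_m,X_1',\dots,X_m'$ be independent standard Gaussian vectors. For $x\in\mathbb R^\nu$ put
$$\psi_t(x)=\mathbb E\exp\big(itF(b(x+X_1+\dots+X_m))\big).$$
Apply (6) successively with $U=X_1,\dots,X_m$, where $W$ collects all the other variables present at that stage. The final phase is the $m$-fold finite difference of $tF$ with increments $b(X_l-X_l')$, $1\le l\le m$. Since $\deg F\le m$, this difference equals
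$$t\,b^m\sqrt{m!}\;P(X_1-X_1',\dots,X_m-X_m').$$
It has the law of $\gamma tP$, where $\gamma=(\sqrt2\,b)^m\sqrt{m!}$. By Step 1, for all $x$ and all $t\ne0$,
$$|\psi_t(x)|\le|\mathbb Ee^{i\gamma tP}|^{1/2^m}\le C|t|^{-K}.$$
As $|\psi_t|\le1$, it follows that $\sup_x|\psi_t(x)|\le C(1+|t|)^{-K}$.

*Step 3: inserting $Q$.* The vector $X=b(X_0+\dots+X_m)$ is standard Gaussian and has cross-covariance $bI$ with $X_0$. Put $Q^*=\sum_{k\le\ell}b^{-k}J_kQ$. By (F2), $\mathbb E[Q^*(X_0)\mid X]=Q(X)$. Hence
$$\mathbb E[Q(X)e^{itF(X)}]=\mathbb E[Q^*(X_0)e^{itF(X)}]=\mathbb E[Q^*(X_0)\psi_t(X_0)].$$
Since $\|Q^*\|_2\le b^{-\ell}\|Q\|_2$, Step 2 completes the proof. ∎

**Remark (not used below).** The negative moment theorem [HMP, Theorem 3] follows at once. The polynomial $\partial_yF(x)/\sqrt m$ lies in the $m$th chaos on $\mathbb R^{2\nu}$, and Proposition 5 applies to it by (5). Its characteristic function is $\mathbb Ee^{-t^2|\nabla F|^2/(2m)}$. Integrating against $t^{2p-1}\,dt$ on $(0,\infty)$ gives $\mathbb E|\nabla F|^{-2p}\le C$ for $0<2p<K$. By (F3), (F4) and Fatou's lemma, the bound extends to $F\in\mathcal W_m$ with $\mathbb EH(F)<\delta$.

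## 4. An exact formula

Differential equations for characteristic functions are a classical tool [T], used on Wiener chaos in [NO]. The idea of obtaining a remainder of order $\kappa_4$ from the spectrum of $L$, without contractions, is from [MPS]. On the Fourier side it reduces to a first-order equation that can be solved explicitly.

Let $F\in\mathcal H_m$ with $m\ge2$ and $\mathbb EF^2=1$. The polynomial $G=|\nabla F|^2/m-1$ is centered and has degree at most $2m-2$. Thus $G=\sum_{k=1}^{2m-2}G_k$, where $G_k=J_kG$. For a polynomial $Q$ put
$$u_Q(t)=e^{t^2/2}\,\mathbb E[Qe^{itF}].$$

**Lemma 6.** *For all $t\in\mathbb R$,*
$$u_1(t)=1-\frac{i\kappa_3}6t^3+t^4\sum_{k=1}^{2m-2}\int_0^1\!\!\int_0^1v^3w^{1-k/m}\,u_{GG_k}(vwt)\,dv\,dw.\tag{7}$$

*Proof.* Let $Q\in\mathcal H_k$ with $a:=k/m<2$. The chain rule gives
$$Le^{itF}=-m(itF+t^2+t^2G)e^{itF}.$$
By (F1), $\mathbb E[QLe^{itF}]=-k\,\mathbb E[Qe^{itF}]$. Since $tu_Q'(t)=e^{t^2/2}\,\mathbb E[Q(itF+t^2)e^{itF}]$, this says that
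$$tu_Q'(t)-a\,u_Q(t)=-t^2u_{GQ}(t).$$
By orthogonality, $\mathbb EQ=0$ unless $a=0$, and $\mathbb E[QF]=0$ unless $a=1$. So the function
$$y(t)=u_Q(t)-\mathbb EQ-it\,\mathbb E[QF]$$
also satisfies $ty'-ay=-t^2u_{GQ}$. Consequently, for $w>0$,
$$\frac d{dw}\big[w^{-a}y(wt)\big]=-t^2w^{1-a}u_{GQ}(wt).$$
Taylor's formula gives $y(t)=O(t^2)$ at $0$. As $a<2$, we get $w^{-a}y(wt)\to0$ when $w\downarrow0$. Integrating over $w\in(0,1]$ yields
$$u_Q(t)=\mathbb EQ+it\,\mathbb E[QF]-t^2\int_0^1w^{1-k/m}u_{GQ}(wt)\,dw.\tag{8}$$
Taking $Q=1$ in (8) gives
$$u_1(t)=1-t^2\int_0^1v\,u_G(vt)\,dv.$$
Taking $Q=G_k$, summing over $k$ and using $\mathbb E[FG]=\kappa_3/2$ gives
$$u_G(t)=\frac{i\kappa_3}2t-t^2\sum_{k=1}^{2m-2}\int_0^1w^{1-k/m}u_{GG_k}(wt)\,dw.$$
Substitute the second identity into the first. ∎

The remainder in (7) is quadratic in $G$, and $\mathbb EG^2\le\kappa_4/3$. This is the source of the optimal rate.

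## 5. Proofs of the theorems

### Proof of Theorem 2

Let $K=2N+6$ and take $\delta$ from Proposition 5. Constants below depend only on $m$ and $N$. Put
$$R(t)=\mathbb Ee^{itF}-\Big(1-\frac{i\kappa_3}6t^3\Big)e^{-t^2/2}.$$
We claim that
$$|R^{(p)}(t)|\le C\kappa_4(1+|t|)^{-N-2}\qquad(0\le p\le N).\tag{9}$$

Suppose first that $F\in\mathcal H_m$. By (7),
$$R(t)=\sum_{k=1}^{2m-2}\int_0^1\!\!\int_0^1v^3w^{1-k/m}\,T_{k,vw}(t)\,dv\,dw,$$
where
$$T_{k,s}(t)=t^4e^{-(1-s^2)t^2/2}\,\mathbb E[GG_ke^{istF}].$$
Differentiating the expectation $q$ times in $t$ inserts a factor $(isF)^q$. For $q\le N$, Hölder's inequality, (F3) and Lemma 3 give
$$\|F^qGG_k\|_2\le\|F^q\|_6\|G\|_6\|G_k\|_6\le C\|G\|_2^2\le C\kappa_4.$$
By the Leibniz rule and Proposition 5, for $p\le N$ and $s\in[0,1]$,
$$|T_{k,s}^{(p)}(t)|\le C\kappa_4(1+|t|)^{N+4}\,e^{-(1-s^2)t^2/2}\,(1+s|t|)^{-K}\le C\kappa_4(1+|t|)^{N+4-K}.$$
For the last inequality, use the exponential factor when $s\le1/2$ and the factor $(1+s|t|)^{-K}$ when $s\ge1/2$. The weights $v^3w^{1-k/m}$ are integrable because $k<2m$. Differentiating under the integral sign therefore proves (9).

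For general $F\in\mathcal W_m$, take approximations as in (F4), normalized to have variance $1$. By (F3) they converge in every $L^p$, $p<\infty$. Hence $\kappa_3$, $\kappa_4$ and each $R^{(p)}(t)$ converge, and (9) passes to the limit.

By (9), $(1+|t|)^N\,\mathbb Ee^{itF}$ is integrable, so $F$ has a density in $C_b^N(\mathbb R)$. Let $g=\rho_F-\varphi+\frac{\kappa_3}6\varphi'''$. Since $\int e^{itx}\varphi'''(x)\,dx=it^3e^{-t^2/2}$, the Fourier transform of $g$ is $R$. Fourier inversion and $p$ integrations by parts give
$$|x^pg^{(j)}(x)|\le\frac1{2\pi}\int_{\mathbb R}\Big|\frac{d^p}{dt^p}\big(t^jR(t)\big)\Big|\,dt\le C\kappa_4\qquad(0\le j,p\le N),$$
where the boundary terms vanish by (9). The cases $p=0$ and $p=N$ prove the theorem. ∎

### Proof of Theorem 1(a)

By (F3), $(F_n)$ is bounded in every $L^p$, $p<\infty$. Convergence in law therefore implies $\kappa_4(F_n)\to0$. So Theorem 2, with $N=j+6$, applies to $F=F_n$ for all large $n$. Write $h=\rho_F-\varphi$ and $\mathbf M=\mathbf M(F)$. There is $B=B(m,j)\ge1$ such that
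$$|h^{(l)}(x)|\le B\,\mathbf M\,(1+|x|)^{-j-6}\qquad(0\le l\le j).\tag{10}$$
This gives the upper bound for all $r\in[1,\infty]$.

For the lower bound, choose $q\in\{3,4\}$ with $|\kappa_q|=\mathbf M$. We have $\kappa_q=\int x^qh(x)\,dx$. Integrating by parts $j$ times, with no boundary terms by (10), gives
$$\mathbf M=\frac{q!}{(q+j)!}\Big|\int_{\mathbb R}x^{q+j}h^{(j)}(x)\,dx\Big|.$$
Let $A\ge1$. Use Hölder's inequality on $[-A,A]$ and (10) outside this interval. We obtain
$$\mathbf M\le2A^{j+5}\,\|h^{(j)}\|_{L^r(\mathbb R)}+\frac{2B\,\mathbf M}A.$$
Taking $A=4B$ gives $\|h^{(j)}\|_{L^r(\mathbb R)}\ge\mathbf M/(4A^{j+5})$. ∎

### Proof of Theorem 1(b)

Let $F\in\mathcal W_m$ have variance $1$. By (F4), $G=\|DF\|^2/m-1$ is the $L^1$ limit of its finite-dimensional counterparts. By (F3), the convergence holds in every $L^p$, $p<\infty$. So $G$ lies in the sum of the chaoses of order at most $2m-2$, and (3) remains valid.

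In particular, (F3) applies to $U_n$, and the Paley–Zygmund inequality gives
$$\mathbb P\big(U_n^2\ge\tfrac12\mathbb EU_n^2\big)\ge c_m>0.$$
Since $(U_n)$ is tight, it is bounded in $L^2$, and hence in every $L^p$, $p<\infty$. The mixed moments of $(F_n,U_n)$ therefore converge to those of the Gaussian limit. Moments of total order three of a centered Gaussian pair vanish, so (3) gives
$$\frac{\kappa_3(F_n)}{\varepsilon_n}=-2\,\mathbb E[F_nU_n]\to-2\zeta,\qquad\frac{\kappa_4(F_n)}{\varepsilon_n}=-3\,\mathbb E[F_n^2U_n]\to0.$$
Apply Theorem 2 with $N=j+2$, divide by $\varepsilon_n$, and take $L^r$ norms. ∎

## References

[ACP] E. Azmoodeh, S. Campese, G. Poly, *Fourth moment theorems for Markov diffusion generators*, J. Funct. Anal. 266 (2014).

[BBNP] H. Biermé, A. Bonami, I. Nourdin, G. Peccati, *Optimal Berry–Esseen rates on the Wiener space: the barrier of third and fourth cumulants*, ALEA 9 (2012); arXiv:1109.1546.

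[CCL] H. Chen, Y. Chen, Y. Liu, *Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors*, arXiv:2609.07066 (2026).

[ENP] M. Ebina, I. Nourdin, G. Peccati, *Optimal local central limit theorems on Wiener chaos*, arXiv:2511.21496 (2025).

[GPU] F. Götze, Yu. V. Prokhorov, V. V. Ulyanov, *Bounds for characteristic functions of polynomials in asymptotically normal random variables*, Russian Math. Surveys 51:2 (1996), 181–204.

[HLN] Y. Hu, F. Lu, D. Nualart, *Convergence of densities of some functionals of Gaussian processes*, J. Funct. Anal. 266 (2014).

[HMP] R. Herry, D. Malicet, G. Poly, *Superconvergence phenomenon in Wiener chaoses*, Ann. Probab. 52 (2024); arXiv:2303.02628.

[L] M. Ledoux, *Chaos of a Markov operator and the fourth moment condition*, Ann. Probab. 40 (2012).

[MPS] P. Mansanarez, G. Poly, Y. Swan, *Edgeworth expansion on Wiener chaos*, arXiv:2510.14002 (2025).

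[NO] D. Nualart, S. Ortiz-Latorre, *Central limit theorems for multiple stochastic integrals and Malliavin calculus*, Stochastic Process. Appl. 118 (2008).

[NP12] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus: From Stein's Method to Universality*, Cambridge University Press, 2012.

[NP15] I. Nourdin, G. Peccati, *The optimal fourth moment theorem*, Proc. Amer. Math. Soc. 143 (2015).

[T] A. N. Tikhomirov, *On the convergence rate in the central limit theorem for weakly dependent random variables*, Theory Probab. Appl. 25 (1980).
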